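# Large Deviations of the Largest Eigenvalue of Inner-Product Kernel Matrices and Random Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matrix obtained by applying a nonlinear function to the rescaled inner products of $n$ independent uniform points of the unit sphere of $\mathbb R^d$, when $n$ and $d$ are proportional. Its limiting spectrum is known to be that of a Gaussian equivalent, the sum of a Wishart matrix and an independent GOE matrix. We prove that for every sigmoid nonlinearity, including the sign function, this equivalence extends to the large deviations of the largest eigenvalue: a full large deviation principle holds at speed $n$, with a rate function in closed form. We deduce the large deviation principle for the second eigenvalue of the spherical random geometric graph of density $1/2$. We also show that the equivalence can fail at this scale for thresholding kernels, and for the smallest eigenvalue even when the kernel is a sigmoid.

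## I. Introduction

Kernel principal component analysis, spectral clustering and covariance thresholding all use the spectrum of a Gram matrix to which a nonlinear function has been applied entrywise. If such a procedure declares a signal upon observing a large eigenvalue, its false alarm probability is the probability that pure noise produces this eigenvalue. Our purpose is to compute the exponential rate of this probability.

Let $x_1,\dots,x_n$ be independent and uniform on the unit sphere of $\mathbb R^d$. Given a kernel $f:\mathbb R\to\mathbb R$, consider the matrix $K=K(f)$ with entries

$$K_{ij}=\frac1{\sqrt n}\,f\big(\sqrt d\,\langle x_i,x_j\rangle\big)\quad(i\ne j),\qquad K_{ii}=0, \tag{1}$$

in the regime $n,d\to\infty$, $n/d\to\gamma\in(0,\infty)$. For $f=\operatorname{sign}$, this is the centered and rescaled adjacency matrix of a random geometric graph.

The typical behaviour of $K$ is well understood. Cheng and Singer [1] found its limiting spectrum (see also [2], [4]). Fan and Montanari [3] identified the limit with that of a Wishart matrix plus an independent GOE matrix, and proved the convergence of the norm for smooth odd kernels. The edge in polynomial regimes is studied in [5], and eigenvalues of high-dimensional geometric graphs are bounded in [6]–[8].

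Large deviation principles (LDPs) for the largest eigenvalue were first obtained for Gaussian ensembles and their spiked versions [9]–[11]. Guionnet and Husson [12] introduced a tilt by spherical integrals and showed that sharp sub-Gaussian Wigner and Wishart matrices have the Gaussian rate function. More general sub-Gaussian entries are treated in [13], [14]. Recent work covers polynomials in Gaussian matrices [15] and the spectral radius of i.i.d. matrices [16]. None of these results applies to (1), and to our knowledge no LDP is known for its largest eigenvalue for any nonlinear $f$. There are two obstacles:

- the entries are dependent and the law is not rotation invariant, so the Laplace transform of $K$ is not explicit;
- with probability $e^{-O(n)}$, a few points can be strongly correlated, or $\sqrt n$ points can form a cluster, and the Gaussian approximation is false on such events.

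We prove that, for sigmoid kernels, these configurations never produce a large eigenvalue at a lower cost than the Gaussian mechanism. This gives a full LDP.

The outer structure of the proof is the tilting method of [12]. As in [10], [11], the spectral measure is frozen at speed $n$, so that a spherical integral becomes a function of the largest eigenvalue. Sorting the coordinates of the tilting vector by size comes from [13], [14], and replacing data points one at a time is common in work on Gaussian equivalence [19]. The main new step is the control of the strongly interacting points, by a monotonicity argument on the Föllmer drift of their Cholesky factor.

Section II presents the model and the results we borrow. Section III states the LDP and deduces it from the asymptotics of an annealed spherical integral. Section IV treats random geometric graphs. Section V gives two cases where the Gaussian equivalent predicts a wrong rate, and Section VI concludes. The technical proofs are in Appendices A–D.

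### Notations

We write $\rho_{ij}=\langle x_i,x_j\rangle$, $g_{ij}=\sqrt d\,\rho_{ij}$ and $\Gamma=(\rho_{ij})$. The eigenvalues of $K$ are $\lambda_1\ge\dots\ge\lambda_n$, with empirical measure $\mu_n$. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$. The $i$th column of a matrix $T$ is $T_i$. The variable $\xi$ is standard Gaussian, and $\operatorname{dist}$ is the bounded Lipschitz distance. Constants $C$ do not depend on $n$.

## II. The Kernel Matrix and Its Gaussian Equivalent

We first define the class of kernels, then recall the limiting spectrum and the asymptotics of spherical integrals.

### A. Sigmoid kernels

**Assumption 1.** The function $f$ is bounded, odd, nondecreasing, concave on $(0,\infty)$, and $\mathbb Ef(\xi)^2=1$.

We call such a function a *sigmoid*. Up to normalization, $\operatorname{sign}$, $\tanh$, $\operatorname{erf}$, $\arctan$ and the clipped identity are sigmoids. A sigmoid is *smooth* if $f'$ is $C^\infty$ with compact support. Set

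$$a=\mathbb E[\xi f(\xi)]\in(0,1),\qquad b=\sqrt{1-a^2}.$$

Concavity is used through the following lemma, proved in Appendix A.

**Lemma 1.** *Let $f$ be a smooth sigmoid. Then:*

1. *For all $c,\lambda,\nu\ge0$,*
$$\log\mathbb E\,e^{cf(\xi+\nu)+\lambda\xi}\le \frac{c^2}2+ac(\lambda+\nu)+\frac{\lambda^2}2. \tag{2}$$
2. *$b\le a$.*

### B. Limiting spectrum

The *Gaussian equivalent* of $K$ is

$$K^{G}=a\sqrt{d/n}\,\big(d^{-1}YY^{T}-\mathrm{Id}\big)+b\,G,$$

where $Y$ is an $n\times d$ standard Gaussian matrix and $G$ is an independent GOE matrix with off-diagonal variance $1/n$. Define

$$\theta_*=\frac1{a\sqrt\gamma},\qquad \zeta(\theta)=\frac1\theta+b^2\theta+\frac{a^2\theta}{1-\theta/\theta_*}.$$

By [1] and [4, Theorem 2], $\mu_n$ converges weakly in probability to the limiting spectral measure $\mu$ of $K^G$. This measure is compactly supported, and its Stieltjes transform $G_\mu(z)=\int(z-y)^{-1}\mu(dy)$ satisfies $\zeta(G_\mu(z))=z$. In [4] the convergence $n/d\to\gamma$ has a prescribed speed; the general case follows by interlacing with the matrix built on $\lfloor\gamma d\rfloor$ points.

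On $(0,\theta_*)$, the function $\zeta$ is strictly convex and diverges at both ends. Let $\lambda^+$ be its minimum. For $x\ge\lambda^+$, let $\theta_-(x)\le\theta_+(x)$ be the solutions of $\zeta(\theta)=x$ in this interval.

For large $x$ we have $G_\mu(x)=\theta_-(x)$. The function $\theta_-$ is real analytic on $(\lambda^+,\infty)$ and its derivative diverges at $\lambda^+$. By Stieltjes inversion, $\lambda^+$ is therefore the right edge of $\mu$, and $G_\mu=\theta_-$ on $[\lambda^+,\infty)$.

### C. Spherical integrals

For $0<\theta<\theta_*$, with $du$ the uniform probability on the unit sphere of $\mathbb R^n$, let

$$S_n(\theta)=\int e^{\frac{n\theta}2\langle u,Ku\rangle}du,\qquad F(\theta)=\frac{b^2\theta^2}4-\frac1{2\gamma}\Big(\frac\theta{\theta_*}+\log\Big(1-\frac\theta{\theta_*}\Big)\Big).$$

Note that $2F'(\theta)=\zeta(\theta)-1/\theta$ is the $R$-transform of $\mu$.

We use the following result of Guionnet and Maïda [18, Theorem 6]. Take a deterministic sequence of symmetric matrices with bounded norms, whose spectral measures tend to $\mu$ and whose largest eigenvalues tend to $x$. Then $\frac1n\log S_n(\theta)\to J(\theta,x)$, where $J(\theta,x)=F(\theta)$ for $\theta\le\theta_-(x)$, and otherwise

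$$J(\theta,x)=\frac12\Big(\theta x-1-\log\theta-\int\log(x-y)\,\mu(dy)\Big)=F(\theta)+\frac12\int_{\theta_-(x)}^{\theta}(x-\zeta(s))\,ds. \tag{3}$$

The function $J$ is continuous, and nondecreasing in $x$.

## III. Large Deviations of the Largest Eigenvalue

The LDP is stated in Section III-A. It rests on two lemmas given in Section III-B, and is proved in Section III-C.

### A. Main result

Define $I(x)=+\infty$ for $x<\lambda^+$ and, for $x\ge\lambda^+$,

$$I(x)=\frac12\int_{\lambda^+}^x\big(\theta_+(y)-\theta_-(y)\big)\,dy=\Big[\frac{\theta x-\log\theta}2-F(\theta)\Big]_{\theta=\theta_-(x)}^{\theta=\theta_+(x)}. \tag{4}$$

Both expressions equal half the area between the graph of $\zeta$ and the level $x$.

**Theorem 1.** *Under Assumption 1, $\lambda_1$ satisfies the LDP with speed $n$ and good rate function $I$. Equivalently,*

$$\lim\frac1n\log\mathbb P(\lambda_1\ge x)=-I(x)\quad(x>\lambda^+),\qquad \lim\frac1n\log\mathbb P(\lambda_1\le x)=-\infty\quad(x<\lambda^+). \tag{5}$$

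The two forms are equivalent because $I$ is continuous and strictly increasing from $0$ to $\infty$ on $[\lambda^+,\infty)$.

*Remark 1.* The kernel enters the rate only through $a$. A direct Gaussian integration shows that $\frac1n\log\mathbb E\,e^{n\theta\langle u,K^Gu\rangle/2}\to F(\theta)$ for unit vectors $u$. Thus $I$ is the rate associated with $K^G$; see [17] for sums of invariant matrices.

*Remark 2.* As $\gamma\to0$, $I(x)$ tends to the GOE rate $\frac12\int_2^x\sqrt{y^2-4}\,dy$, which is also the rate for Rademacher matrices [12]. For fixed $\gamma$, however, the growth of $I$ is linear: $I(x)/x\to1/(2a\sqrt\gamma)$.

### B. Exponential estimates and the annealed spherical integral

A family of unit vectors is called *$B$-regular* if its Gram matrix satisfies

$$\|\Gamma\|\le B,\qquad\sum_{i\ne j}\rho_{ij}^6\le B.$$

Subfamilies inherit this property. Let $\Omega_B^{j}$ be the event that $x_1,\dots,x_j$ is $B$-regular, and let $\Omega_B=\Omega_B^n$.

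**Lemma 2.**

1. *There are $c_0,y_0>0$ such that $\mathbb P(\|\Gamma\|\ge y)\le e^{-c_0yn}$ for $y\ge y_0$. Moreover, $\limsup_n\frac1n\log\mathbb P(\Omega_B^c)\to-\infty$ as $B\to\infty$.*
2. *Let $r$ be odd and measurable, with $|r|\le r_0$. There is a constant $s(r)$, which tends to $0$ when $\mathbb Er(\xi)^2\to0$ with $r_0$ fixed, such that for all real $c_{ij}$ and all $y>0$,*
$$\mathbb E\Big[e^{\sum_{i<j}c_{ij}r(g_{ij})}\mathbf 1_{\Omega_B}\Big]\le e^{Bs(r)\sum_{i<j}c_{ij}^2}, \tag{6}$$
$$\mathbb P\big(\|K(r)\|\ge y,\ \Omega_B\big)\le2\cdot9^n e^{-ny^2/(32Bs(r))}. \tag{7}$$
3. *If $f$ is a smooth sigmoid, then $\frac1n\log\mathbb P(\operatorname{dist}(\mu_n,\mu)>\varepsilon)\to-\infty$ for every $\varepsilon>0$.*

The next lemma is the core of the paper.

**Lemma 3.** *Let $f$ be a smooth sigmoid and $0<\theta<\theta_*$. Then:*

1. *For every $B$, $\ \limsup\frac1n\log\mathbb E[S_n(\theta)\mathbf 1_{\Omega_B}]\le F(\theta)$.*
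2. *For $B$ large enough, $\ \liminf\frac1n\log\mathbb E[S_n(\theta)\mathbf 1_{\Omega_B}]\ge F(\theta)$.*

Lemma 2 is proved in Appendix A, and Lemma 3 in Appendices B–D.

### C. Proof of Theorem 1

Assume first that $f$ is smooth. The second limit in (5) follows from Lemma 2-(3), since $\lambda^+$ is in the support of $\mu$.

Choose $\varepsilon_n\to0$ so slowly that Lemma 2-(3) holds with $\varepsilon=\varepsilon_n$, and set

$$\mathcal T=\Omega_B\cap\{\|K\|\le M\}\cap\{\operatorname{dist}(\mu_n,\mu)\le\varepsilon_n\}.$$

By Lemma 2, $\mathbb P(\mathcal T^c)$ decays at any prescribed exponential rate if $B$, and then $M$, are large. By Section II-C and a subsequence argument, uniformly on $\mathcal T$,

$$\lambda_1\ge\lambda^+-o(1),\qquad \frac1n\log S_n(\theta)=J\big(\theta,\max(\lambda_1,\lambda^+)\big)+o(1). \tag{8}$$

Fix $x>\lambda^+$ and take $\theta=\theta_+(x)$. By (3), $J(\theta,x)-F(\theta)=I(x)$.

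*Upper bound.* Markov's inequality, (8) and Lemma 3-(1) give $\mathbb P(\lambda_1\ge x,\mathcal T)\le e^{-nI(x)+o(n)}$. This proves the upper bound in (5).

*Lower bound.* Take $B$ as in Lemma 3-(2). By Jensen's inequality and (6), $\mathbb E[S_n(\theta)^2\mathbf 1_{\Omega_B}]\le e^{Cn}$. For $M$ large, the Cauchy–Schwarz inequality then gives $\mathbb E[S_n(\theta)\mathbf 1_{\Omega_B\setminus\mathcal T}]\le1$. Since $F(\theta)>0$,

$$\mathbb E[S_n(\theta)\mathbf 1_{\mathcal T}]\ge e^{nF(\theta)-o(n)}. \tag{9}$$

If $y\ge\lambda^+$ and $y\ne x$, then $\theta>\theta_-(y)$ and $\theta\ne\theta_+(y)$, so (3) gives $J(\theta,y)-I(y)<F(\theta)$. Cover the compact set $\{y\in[\lambda^+,M]:|y-x|\ge\varepsilon\}$ by short intervals, and apply (8) and the upper bound on each. This shows that the event $\{|\lambda_1-x|\ge\varepsilon\}$ contributes an exponentially small fraction of (9). Hence

$$\mathbb P(\lambda_1\ge x-\varepsilon)\ge e^{n(F(\theta)-J(\theta,x+\varepsilon))-o(n)}.$$

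As $x$ and $\varepsilon$ are arbitrary, the lower bound follows by continuity.

*General sigmoids.* Make $f$ constant outside a large interval, convolve it with a narrow, smooth, compactly supported, even unimodal density, and normalize. The result $\tilde f$ is a smooth sigmoid, because convolution preserves symmetric unimodality of the derivative. We can choose $\tilde f$ uniformly bounded with $\mathbb E(f-\tilde f)^2(\xi)$ arbitrarily small.

By Lemma 2-(1) and (7), for any $\varepsilon,R>0$ and all close enough $\tilde f$, we have $\mathbb P(\|K(f)-K(\tilde f)\|>\varepsilon)\le e^{-Rn}$ for large $n$. Now $\lambda^+$ is continuous in $a$, and $I(x)$ is continuous in $(a,x)$ for $x>\lambda^+$. So (5) passes from $\tilde f$ to $f$. ∎

The same argument proves the second limit in (5) for $\lambda_2$.

## IV. Application to Random Geometric Graphs

Let $\mathbf A$ be the adjacency matrix of the graph in which $i\ne j$ are joined when $\langle x_i,x_j\rangle\ge0$. Its largest eigenvalue is close to $n/2$, and its second eigenvalue measures expansion.

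**Theorem 2.** *The variable $2\lambda_2(\mathbf A)/\sqrt n$ satisfies the LDP with speed $n$ and rate function (4), with $a^2=2/\pi$.*

*Proof.* Let $K=K(\operatorname{sign})$ and $e=n^{-1/2}(1,\dots,1)^T$. Almost surely,

$$K':=(2\mathbf A+\mathrm{Id})/\sqrt n=K+\sqrt n\,ee^T.$$

By interlacing, $\lambda_2\le\lambda_2(K')\le\lambda_1$. It only remains to bound the upper tail of $\lambda_2(K')$ from below.

Let $v$ be a unit top eigenvector of $K$. Flipping the signs of the $x_i$ independently preserves their law and the spectrum of $K$, and flips the coordinates of $v$. So, conditionally on the spectrum, $\langle v,e\rangle^2\le2/n$ with probability at least $1/2$. Suppose this holds and $\|K\|\le M$. For a unit vector $z=\alpha v+\beta e$,

$$\langle z,K'z\rangle\ge\lambda_1-CM|\beta|+\sqrt n\,(\beta+\alpha\langle v,e\rangle)^2\ge\lambda_1-o(1).$$

Thus $\lambda_2(K')\ge\lambda_1-o(1)$. Theorem 1 and Lemma 2, with $M$ large, complete the proof. ∎

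## V. Comparison with the Gaussian Equivalent beyond Theorem 1

Theorem 1 extends neither to all odd kernels nor to the lower edge.

**Proposition 1.** *Let $f$ be bounded, odd and measurable, with $\mathbb Ef(\xi)^2=1$ and $a>0$. Let $x>0$.*

1. *If $\nu>0$ and $\bar f(\nu):=\mathbb Ef(\xi+\nu)>0$, then*
$$\liminf\frac1n\log\mathbb P(\lambda_1\ge x)\ge-\frac{x\nu}{2\sqrt\gamma\,\bar f(\nu)}.$$
2. *For a constant $C$ independent of $x$,*
$$\liminf\frac1n\log\mathbb P(\lambda_n\le-x)\ge-\frac{(x+C)^2}{2a^2\gamma}.$$

*Proof.* (1) Let $m=\lceil R\sqrt n\rceil$, with $R\bar f(\nu)>x$, and let $r=\nu^{1/2}d^{-1/4}$. Require the first coordinates of $x_1,\dots,x_m$ to lie in $[r,r+d^{-1/2}]$. This has probability $\exp(-nR\nu/(2\sqrt\gamma)+o(n))$. Conditionally, these points are i.i.d., and the law of $g_{12}$ tends to that of $\xi+\nu$ in total variation. The average of $f(g_{ij})$ over $i<j\le m$ has variance $O(1/m)$, so it tends to $\bar f(\nu)$. Testing $K$ on the normalized indicator of these points gives $\lambda_1\ge R\bar f(\nu)-o(1)$ with high probability.

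(2) Impose the same condition on $x_1,\dots,x_k$, now with $k$ and $r\in(0,1)$ fixed. This has probability $(1-r^2)^{kd/2}e^{o(n)}$, and conditionally $\rho_{ij}\to r^2$ for $i<j\le k$. By the Hermite expansion, $\mathbb Ef(\xi)f(\xi')\ge a^2r^2$ for standard Gaussians with correlation $r^2$. The law of large numbers then gives

$$\frac1{nk}\sum_{j>k}\Big(\sum_{i\le k}f(g_{ij})\Big)^2\ge ka^2r^2-o(1).$$

So the off-diagonal block of $K$ has norm at least $ar\sqrt k-o(1)$. Both diagonal blocks have norm at most $C-1$ with high probability, by Lemma 2. Hence $\lambda_n\le C-ar\sqrt k$. Take $k=\lceil(x+C)^2/(ar)^2\rceil$ and let $r\to0$. ∎

*Remark 3.* By (1) and Remark 2, the rate (4) is wrong for large $x$ as soon as $\bar f(\nu)>a\nu$ for some $\nu>0$. This holds for the thresholding kernel $f(y)\propto\operatorname{sign}(y)\mathbf 1_{|y|>\tau}$ with $\tau>1$, because $\bar f'''(0)>0$. The construction is a geometric version of the localization on $\sqrt n$ coordinates found for Wigner matrices in [13].

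*Remark 4.* The Wishart part of $K^G$ is bounded below. Gaussian concentration therefore gives $\mathbb P(\lambda_n(K^G)\le-x)\le e^{-n(x-C)^2/(4b^2)}$ for large $x$. By (2), $K$ and $K^G$ have different rates at the lower edge whenever $\gamma>2b^2/a^2$. For the sign kernel this condition reads $\gamma>\pi-2$.

## VI. Conclusion

We have established the LDP for the largest eigenvalue of inner-product kernel matrices with spherical data and any sigmoid kernel, and for the second eigenvalue of the geometric graph of density $1/2$. The rate is that of the Gaussian equivalent. Proposition 1 shows that the rates for general kernels and for the smallest eigenvalue must account for clusters of points. We have not determined those rates.

## Appendix A. Proof of Lemmas 1 and 2

### A. Standard tools

Let $\omega$ be uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$.

**(T1) Concentration** [23]. If $\Phi$ is odd and $L$-Lipschitz, then $\log\mathbb Ee^{\Phi(\omega)}\le L^2$, and the same holds for a standard Gaussian vector. An $L$-Lipschitz function of $(x_1,\dots,x_n)$ deviates from its mean by more than $y$ with probability at most $2e^{-(d-1)y^2/(2L^2)}$.

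**(T2) Marginals** (cf. [22]). For $r\le d-3$, the density of $(\omega_1,\dots,\omega_r)$ is at most $(1-\frac{r+2}d)^{-1/2}$ times the standard Gaussian density. Indeed, the ratio is maximal at squared norm $r+2$, where Stirling's formula gives this bound.

**(T3) Spherical Brascamp–Lieb inequality** [21]. If unit vectors satisfy $\sum_ix_ix_i^T\le B\,\mathrm{Id}$, then for nonnegative $\varphi_i$,

$$\mathbb E\prod_i\varphi_i(\langle x_i,\omega\rangle)\le\prod_i\big(\mathbb E\varphi_i(\omega_1)^{2B}\big)^{1/(2B)}.$$

**(T4) Föllmer, Boué–Dupuis representation** [20, Proposition 1 and Theorem 2]. Let $W$ be a standard Brownian motion for some filtration, and let $\dot A$ be an adapted drift with energy $\Xi=\mathbb E\int|\dot A|^2<\infty$. Let $Z$ be the vector of increments of $W+\int\dot A$ over finitely many disjoint unit intervals, and let $z$ be a standard Gaussian vector of the same dimension. Then

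$$\mathbb E\Phi(Z)-\Xi/2\le\log\mathbb Ee^{\Phi(z)},$$

with equality for some pair $(W,\dot A)$. This follows from the cited entropy formula and the Gibbs variational principle. We use it for $\Phi$ Lipschitz, and for $\Phi$ bounded on a set of positive measure and equal to $-\infty$ elsewhere.

### B. Proof of Lemma 1

(1) Let $\varphi(y)=cf(y)+\lambda y$ and $s^2=\mathbb E\varphi(\xi)^2=c^2+2ac\lambda+\lambda^2$. On $(0,\infty)$, $\varphi$ is nondecreasing and $\varphi(y)/y$ is nonincreasing. So there is $y_0>0$ such that $\varphi(y)^2-s^2y^2$ is nonnegative for $0<y<y_0$ and nonpositive for $y>y_0$. The function $Q(y)=\cosh\sqrt y$ is convex, whence

$$Q(\varphi^2)-Q(s^2y^2)\le Q'(\varphi^2)(\varphi^2-s^2y^2)\le Q'(\varphi(y_0)^2)(\varphi^2-s^2y^2).$$

The right side has Gaussian mean zero. Therefore $\mathbb Ee^{\varphi(\xi)}=\mathbb E\cosh\varphi(\xi)\le e^{s^2/2}$, which is (2) for $\nu=0$. The general case follows from

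$$\mathbb Ee^{cf(\xi+\nu)+\lambda\xi}=e^{-\lambda\nu-\nu^2/2}\,\mathbb Ee^{cf(\xi)+(\lambda+\nu)\xi}.$$

(2) Let $f_s$ be the identity clipped at $\pm s$, and let $a_s=\mathbb E[\xi f_s(\xi)]=\mathbb P(|\xi|\le s)$. Then $\mathbb Ef_s(\xi)^2\le\min(a_s,s^2)$. This minimum is at most $2a_s^2$. That is clear if $a_s\ge1/2$. Otherwise $s$ is below the median $s_0<0.7$ of $|\xi|$, and concavity gives $a_s\ge s/(2s_0)\ge s/\sqrt2$.

Since $f=\int_0^\infty f_s\,|f''(s)|\,ds$, Minkowski's inequality yields $1\le\sqrt2\,a$. ∎

### C. Proof of Lemma 2

(1) The bound on $\|\Gamma\|$ is standard for independent isotropic sub-Gaussian rows [24, Theorem 4.6.1].

Let $m_j=\max_{i<j}|\rho_{ij}|$ and $m_j'=m_j\mathbf 1_{m_j>n^{-1/3}}$. Given $x_1,\dots,x_{j-1}$, we have $m_j>y$ with probability at most $2ne^{-dy^2/2}$. So the conditional mean of $e^{dm_j'^2/4}$ is at most $2$ for large $n$, and $\mathbb P(\sum_jm_j'^2\ge y)\le2^ne^{-dy/4}$. As $\sum_i\rho_{ij}^2\le\|\Gamma\|$,

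$$\sum_{i\ne j}\rho_{ij}^6\le2\|\Gamma\|\sum_jm_j^4\le2\|\Gamma\|\Big(1+\sum_jm_j'^2\Big),$$

and the claim follows.

(2) By symmetry and (T2),

$$\log\mathbb Ee^{cr(\omega_1)}\le\min\big(|c|r_0,\ c^2e^{|c|r_0}\,\mathbb Er(\xi)^2\big)\le s(r)c^2/2$$

for a constant $s(r)$ with the stated property. Integrate $x_n,x_{n-1},\dots$ in turn. When integrating $x_j$, replace $\mathbf 1_{\Omega_B^j}$ by $\mathbf 1_{\Omega_B^{j-1}}$ and apply (T3). This gives (6). Chernoff's bound on a $1/4$-net of the sphere then gives (7).

(3) Let $X$ be the matrix with rows $x_i$. On $\{\|\Gamma\|\le B\}$, the map $X\mapsto K$ is $C$-Lipschitz for the Frobenius norms. For bounded Lipschitz $\varphi$, the Hoffman–Wielandt inequality shows that $\int\varphi\,d\mu_n$ is $Cn^{-1/2}$-Lipschitz on this set. A Lipschitz extension concentrates at speed $nd$ by (T1), and its mean tends to $\int\varphi\,d\mu$ by Section II-B. Use finitely many test functions and let $B\to\infty$. ∎

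## Appendix B. Linearization of Weak Interactions

From now on $f$ is a smooth sigmoid and $\psi(y)=f(y)-ay$. The next lemma shows that, when one point is integrated out, the weakly weighted terms $\psi(g_{ij})$ act as independent Gaussians of variance $b^2$.

**Lemma 4.** *Let $x_1,\dots,x_N$ be a deterministic $B$-regular family, $h\in\mathbb R^d$, $c\in\mathbb R^N$ and $D\subset\{1,\dots,N\}$. Suppose that $1/d\le\delta\le1$, $|c|\le A\le\delta\sqrt d$, and $|c_i|\le\delta\min(1,A)$ for $i\in D$. Set $\Theta^2=A^2+|h|^2$ and*

$$\Phi_s(z)=\langle h,z\rangle+\sum_{i\notin D}c_i\psi(\langle x_i,z\rangle)+s\sum_{i\in D}c_i\psi(\langle x_i,z\rangle),\qquad\Lambda_s=\log\mathbb Ee^{\Phi_s(\omega)}.$$

*Then, with $C$ depending only on $f$ and $B$,*

$$\Big|\Lambda_1-\Lambda_0-\frac{b^2}2\sum_{i\in D}c_i^2\Big|\le C\delta^{1/7}\Theta^2. \tag{10}$$

*If moreover $D=\{1,\dots,N\}$ and $|h|\le\delta\sqrt d$, the same bound holds for $|\Lambda_0-|h|^2/2|$.*

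*Proof.* For $0\le s\le1$, the function $\Phi_s$ is odd and $C\Theta$-Lipschitz.

*Step 1: a standard Gaussian vector $z$ in place of $\omega$.* For $\varphi$ with Gaussian mean zero and at most linear growth, the function

$$\mathcal S\varphi(y)=e^{y^2/2}\int_y^\infty\varphi(r)e^{-r^2/2}\,dr$$

is bounded. Let $g_i=\langle x_i,z\rangle$, and let $\partial_i$ be the derivative along $x_i$. Gaussian integration by parts gives $\mathbb E[\varphi(g_i)U]=\mathbb E[\mathcal S\varphi(g_i)\,\partial_iU]$.

Since $\psi$ is orthogonal to $1,y,y^2$, we can define $\chi_l=\mathcal S^l\psi$ for $l=1,2,3$, and $\mathbb E[(\chi_3\psi''')(\xi)]=\mathbb E\psi(\xi)^2=b^2$. Write $\Phi=\Phi_s$, and let $\mathbb E_s$ be the Gaussian expectation tilted by $e^{\Phi}$. Three integrations by parts give

$$\mathbb E_s\psi(g_i)=\mathbb E_s\Big[\chi_2(g_i)(\partial_i\Phi)^2+\chi_3(g_i)\big(\partial_i\Phi\,\partial_i^2\Phi+\partial_i^3\Phi\big)\Big].$$

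The matrix $(\rho_{il}^2)$ has row sums, hence norm, at most $B$. Therefore $\sum_i(\partial_i\Phi)^2+\sum_i(\partial_i^2\Phi)^2\le C\Theta^2$. For $i\in D$,

$$\partial_i^3\Phi=sc_i\psi'''(g_i)+O\Big(\sum_{l\ne i}|c_l||\rho_{il}|^3\Big).$$

One more integration by parts gives $\mathbb E_s[(\chi_3\psi''')(g_i)]=b^2+O(\mathbb E_s|\partial_i\Phi|)$. Multiplying by $c_i$ and summing over $D$, we obtain

$$\Big|\frac d{ds}\log\mathbb Ee^{\Phi_s(z)}-sb^2\sum_{i\in D}c_i^2\Big|\le C\delta\Theta^2+C\sum_{i\in D,\ l\ne i}|c_ic_l||\rho_{il}|^3.$$

At most $B\tau^{-6}$ pairs have $|\rho_{il}|>\tau$, so the last sum is at most $BA^2(\tau+\delta\tau^{-6})$. Take $\tau=\delta^{1/7}$ and integrate in $s$. This proves (10) for $z$.

*Step 2: the sphere.* Write $\Lambda(U)=\log\mathbb Ee^U$. For centered $U,U'$ and $0<\tau\le1$, convexity and $\Lambda(U)\ge0$ give

$$\Lambda(U')\le\Lambda(U)+\frac\tau2\Big[\Lambda(2U)+\Lambda\Big(\frac{2(U'-U)}\tau\Big)\Big]. \tag{11}$$

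Suppose $\Theta>2\sqrt{\delta d}$, so that $A\le\sqrt\delta\,\Theta$. The function $\Phi_1-\Phi_0$ is odd and $CA$-Lipschitz. By (T1) and (11) with $\tau=\sqrt\delta$, we get $|\Lambda_1-\Lambda_0|\le C\sqrt\delta\,\Theta^2$, and (10) follows.

Suppose now $\Theta\le2\sqrt{\delta d}$. Write $z=r\omega$ with $r=|z|/\sqrt d$. Since $\psi'$ and $y\psi''(y)$ are bounded, $\Delta=\Phi_s(r\omega)-\Phi_s(\omega)$ is an odd, $C|r-1|\Theta$-Lipschitz function of $\omega$. Also $\mathbb Ee^{c_1d(r-1)^2}\le2$ for an absolute constant $c_1>0$. Take $\tau=C_1\sqrt\delta$ with $C_1$ large. By (T1) and Jensen's inequality,

$$\Lambda(\pm2\Delta/\tau)\le\log\mathbb Ee^{C\Theta^2(r-1)^2/\tau^2}\le\frac{C\Theta^2}{\tau^2d}\le C\Theta^2.$$

By (11), $\Lambda_s$ differs from its Gaussian counterpart by at most $C\sqrt\delta\,\Theta^2$. If $\tau>1$, this bound is immediate from (T1). Both assertions follow. ∎

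## Appendix C. Proof of Lemma 3-(1): The Annealed Upper Bound

For $|u|\le1$, set

$$c_{ij}=\theta\sqrt n\,u_iu_j,\qquad t=a\theta\sqrt{n/d},\qquad w_{ij}=ac_{ij}=t\sqrt d\,u_iu_j,\qquad H_u=\sum_{i<j}c_{ij}f(g_{ij}).$$

Then $t\to\theta/\theta_*<1$ and $S_n(\theta)=\int e^{H_u}du$. It suffices to prove, for every sequence of unit vectors $u$,

$$\log\mathbb E[e^{H_u}\mathbf 1_{\Omega_B}]\le nF(\theta)+o(n). \tag{12}$$

### A. Separation of scales

As $f$ is odd and $\Omega_B$ is invariant under sign flips and permutations, we may assume $u_1\ge\dots\ge u_n\ge0$. Passing to a subsequence, we may assume that each coordinate converges.

Given a small $\tau>0$, there are then a fixed $k$ and a sequence $k_n\to\infty$ with $\sum_{k<i\le k_n}u_i^2\le\tau^2$. Let $u'$ be $u$ with these coordinates set to zero. By Hölder's inequality and (6),

$$\mathbb E[e^{H_u}\mathbf 1_{\Omega_B}]\le\mathbb E\big[e^{H_{u'}/(1-\tau)}\mathbf 1_{\Omega_B}\big]^{1-\tau}e^{C\tau n},$$

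with $C$ independent of $\tau$. Dividing by $1-\tau$ only changes $\theta$, and $F$ is continuous. It therefore suffices to prove (12), for all $\theta<\theta_*$, when

$$u_1\ge\dots\ge u_n\ge0,\qquad|u|\le1,\qquad u_{k+1}\le\eta,$$

where $k$ is fixed and $\eta=\eta_n\to0$. We may take $\eta\ge n^{-1/2}$.

A pair $k<i<j$ is *strong* if $\sqrt n\,u_iu_j>\eta^{1/3}$, and *weak* otherwise. Let $\mathcal E$ be the set of strong pairs. Define

$$\mathcal L=\{1,\dots,k\},\quad\mathcal M=\{j>k:\sqrt n\,u_j>\eta^{-2/3}\}=\{k+1,\dots,m\},\quad\mathcal F=\{m+1,\dots,n\}.$$

Both indices of a strong pair lie in $\mathcal M$, and

$$m\le Cn\eta^{4/3},\qquad\sum_{\mathcal E}c_{ij}\le Cn\eta^{-1/3}. \tag{13}$$

Let $\ell,p,q$ be the sums of $u_i^2$ over $\mathcal L,\mathcal M,\mathcal F$. We view the restrictions $u_{\mathcal L}$ and $u_{\mathcal M}$ as vectors of $\mathbb R^m$, and put $\hat u=u_{\mathcal L}+u_{\mathcal M}$.

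### B. Replacement of the weak pairs

Let $H_j$ be $H_u$ with $f(g_{il})$ replaced by $ag_{il}$ for every weak pair $i<l$ with $l>j$. Thus $H_n=H_u$. Let $s_j=\sum_{i>j}u_ix_i$, and let $D_j$ be the set of $i<j$ such that $(i,j)$ is weak.

If $D_j$ is empty, then $H_j=H_{j-1}$. Otherwise all pairs $(j,l)$ with $l>j$ are weak, because $u$ is nonincreasing, and they are already linear. As functions of $\omega=\sqrt d\,x_j$, $H_j$ and $H_{j-1}$ then equal $\Phi_1$ and $\Phi_0$ of Lemma 4, up to a common constant. The parameters are

$$N=j-1,\qquad D=D_j,\qquad h=\sum_{i\ne j}w_{ij}x_i,\qquad A=\theta\sqrt n\,u_j,\qquad\delta=C\eta^{1/3}.$$

On $\Omega_B^{j-1}$ we have $\Theta^2\le Cnu_j^2(1+|s_j|^2)$. In both cases, on this event,

$$\mathbb E_{x_j}e^{H_j}\le\exp\Big(\frac{b^2}2\sum_{i\in D_j}c_{ij}^2+C\delta^{1/7}nu_j^2(1+|s_j|^2)\Big)\,\mathbb E_{x_j}e^{H_{j-1}}.$$

Apply this for $j=n,n-1,\dots,1$, each time first replacing $\mathbf 1_{\Omega_B^j}$ by $\mathbf 1_{\Omega_B^{j-1}}$. The factors already produced do not depend on $x_j$. Since $|s_j|^2\le\|\Gamma\|$ and $\|\Gamma\|\ge1$,

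$$\mathbb E[e^{H_u}\mathbf 1_{\Omega_B}]\le\exp\Big(\frac{b^2}2\sum_{\rm weak}c_{ij}^2\Big)\,\mathbb Ee^{H_0+C\delta^{1/7}n\|\Gamma\|}.$$

By Lemma 2-(1), every fixed power of $e^{C\delta^{1/7}n\|\Gamma\|}$ has mean $e^{o(n)}$. Using Hölder's inequality as above, we are reduced to proving, for all $\theta<\theta_*$,

$$\log\mathbb Ee^{H_0}+\frac{b^2}2\sum_{\rm weak}c_{ij}^2\le nF(\theta)+o(n). \tag{14}$$

As $f$ is bounded, the pairs with $i\le k$ and $j\le m$ contribute at most $C\sqrt{nm}=o(n)$ to $H_0$. We discard them.

### C. An inequality for correlated Gaussians

A bar over a deterministic matrix or vector denotes entrywise absolute values.

**Lemma 5.** *Let $T$ be a $k\times k$ matrix with unit columns, $c\in[0,\infty)^k$, $y\in\mathbb R^k$, and let $z$ be standard Gaussian in $\mathbb R^k$. Then*

$$\log\mathbb E\exp\Big(\sum_ic_if(\langle T_i,z\rangle)+\langle y,z\rangle\Big)\le\frac12|\bar y+a\bar Tc|^2+\frac{b^2}2|\bar Tc|^2.$$

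*Proof.* Consider a scalar Brownian motion $W$ and a nonnegative drift $\dot A$ on $[0,1]$. Let $\alpha$ and $s$ be the mean and standard deviation of the drift under $\mathbb P\otimes dt$. We claim that

$$\mathbb Ef\Big(W_1+\int_0^1\dot A\Big)\le N(\alpha,s):=\max_{0\le a'\le a}\big(a'\alpha+\sqrt{1-a'^2}\,s\big). \tag{15}$$

Indeed, by (T4) and (2), for all $\kappa>0$ and $\lambda\ge0$,

$$\kappa\,\mathbb Ef+\lambda\alpha-\tfrac12(\alpha^2+s^2)\le\tfrac12(\kappa^2+2a\kappa\lambda+\lambda^2).$$

If $b\alpha\ge as$, take $\kappa=s/b$ and $\lambda=\alpha-a\kappa$, letting $\kappa\downarrow0$ when $s=0<\alpha$. This gives $\mathbb Ef\le a\alpha+bs$; the case of zero drift is trivial. If $b\alpha<as$, take $\lambda=0$ and $\kappa=\sqrt{\alpha^2+s^2}$. This gives $\mathbb Ef\le\kappa$, which corresponds to $a'=\alpha/\kappa\le a$.

Now take the optimal $k$-dimensional drift in (T4) for the left side of the lemma. Let $(\alpha_l,s_l)$ be the mean and standard deviation of $|\dot A_l|$. The process $\langle T_i,W\rangle$ is a standard Brownian motion, and $\langle T_i,\dot A\rangle\le\sum_l|T_{li}||\dot A_l|$. The function $f$ is nondecreasing, and $N$ is sublinear and nondecreasing in $s$. So (15) gives

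$$\mathbb Ef(\langle T_i,Z\rangle)\le\sum_l|T_{li}|\,N(\alpha_l,s_l).$$

With $\tilde c=\bar Tc$, the left side of the lemma is thus at most

$$\sum_l\Big(\tilde c_lN(\alpha_l,s_l)+|y_l|\alpha_l-\frac{\alpha_l^2+s_l^2}2\Big)\le\frac12\sum_l\max_{0\le a'\le a}\Big((a'\tilde c_l+|y_l|)^2+(1-a'^2)\tilde c_l^2\Big).$$

Each maximum is attained at $a'=a$. ∎

### D. Integration of the points of $\mathcal F$

Let $T$ be the upper triangular $m\times m$ matrix whose columns are $x_1,\dots,x_m$ in their Gram–Schmidt basis, and let $\bar T=(|T_{ij}|)$. We identify the span of these points with $\mathbb R^m$. Put $\sigma=tq<1$ and $s_{\mathcal F}=\sum_{j\in\mathcal F}u_jx_j$.

The pairs inside $\mathcal F$ contribute $\frac{td}2(|s_{\mathcal F}|^2-q)$ to $H_0$. With $h$ standard Gaussian in $\mathbb R^d$,

$$e^{td|s_{\mathcal F}|^2/2}=\mathbb E_h\,e^{\sqrt{td}\,\langle h,s_{\mathcal F}\rangle}. \tag{16}$$

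Given $h$ and $x_1,\dots,x_m$, the points of $\mathcal F$ now decouple. Point $j$ has exponent

$$\sum_{i\le k}c_{ij}f(g_{ij})+u_j\langle y,\sqrt d\,x_j\rangle,\qquad y=\sqrt t\,h+t\sqrt d\;Tu_{\mathcal M}.$$

This depends on at most $k+1$ coordinates of $x_j$. By (T2), all the vectors $\sqrt d\,x_j$ may be replaced by Gaussians at the cost of a bounded total factor. By Lemma 5, the product over $j\in\mathcal F$ is then at most

$$\max_D\ \exp\Big(\frac q2\big|y+t\sqrt d\,D\bar Tu_{\mathcal L}\big|^2+\frac{qb^2t^2d}{2a^2}|\bar Tu_{\mathcal L}|^2\Big),$$

where $D$ runs over the $2^k$ sign changes of the first $k$ coordinates. Bound the maximum by a sum and integrate over $h$. We obtain

$$\log\mathbb Ee^{H_0}\le-\frac d2\big(\sigma+\log(1-\sigma)\big)+\log\mathbb Ee^{\Psi}+o(n), \tag{17}$$

where $\kappa_1=t\sigma/(1-\sigma)$, $\kappa_2=b^2t\sigma/a^2$, and

$$\Psi=\sum_{\mathcal E}c_{ij}f(g_{ij})+\sum_{\text{weak, in }\mathcal M}w_{ij}g_{ij}+\frac d2\Big(\kappa_1\max_D|Tu_{\mathcal M}+D\bar Tu_{\mathcal L}|^2+\kappa_2|\bar Tu_{\mathcal L}|^2\Big).$$

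We prove below that $\log\mathbb Ee^\Psi\le\mathcal G(\theta)+o(n)$, where

$$\mathcal G(\theta)=\frac{b^2}2\sum_{\mathcal E}c_{ij}^2+\frac d2\Big(\kappa_2\ell-t(\ell+p)-\log\Big(1-\frac{t(\ell+p)}{1-\sigma}\Big)\Big). \tag{18}$$

Granting this, (17) bounds the left side of (14) by

$$\frac{b^2\theta^2n}4\big((p+q)^2+2q\ell\big)-\frac d2\big(t|u|^2+\log(1-t|u|^2)\big)+o(n).$$

Since $\ell+p+q=|u|^2\le1$, this is at most $nF(\theta)+o(n)$, as required.

### E. Integration of the points of $\mathcal L\cup\mathcal M$

Let $Z$ be the strictly upper triangular part of $\sqrt d\,T$. Then

$$T_{ii}=\sqrt{1-|Z_i|^2/d},\qquad g_{ij}=T_{ii}Z_{ij}+\langle Z_i,Z_j\rangle/\sqrt d\quad(i<j).$$

The columns of $Z$ are independent, and the nonzero part of $Z_j$ has the law of $(\omega_1,\dots,\omega_{j-1})$. By (T2), at the cost of a factor $2^m=e^{o(n)}$, we may integrate against independent standard Gaussian entries over the set $\{\max_j|Z_j|^2\le d\}$.

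We apply (T4) with a scalar Brownian motion. Each entry receives a unit time interval, column by column and from top to bottom within a column. Thus $Z=W+A$, where $W$ has independent standard Gaussian entries above the diagonal. Let $\Xi$ be the energy of the drift. We show that for every drift keeping $Z$ in the above set,

$$\mathbb E\Psi(Z)-\Xi/2\le\mathcal G(\theta)+o(n+\Xi), \tag{19}$$

uniformly in the drift.

*Step 1: making the drift nonnegative.* Let $P_{ij}$ and $\Xi_{ij}$ be the integrals of $|\dot A|$ and $\dot A^2$ over the interval of entry $(i,j)$. Then $A_{ij}^2\le P_{ij}^2\le\Xi_{ij}$. Set

$$\nu_{ij}=\langle P_i,P_j\rangle/\sqrt d\ge0,\qquad U=\mathrm{Id}+P/\sqrt d.$$

Both $\nu_{ij}$ and $T_{ii}$ are determined before the interval of $(i,j)$ begins. We have

$$g_{ij}\le W_{ij}+P_{ij}+\nu_{ij}+R_{ij}+R'_{ij},$$

where

$$R_{ij}=(T_{ii}-1)W_{ij}+\frac{\langle W_i,W_j\rangle}{\sqrt d},\qquad R'=\frac{W^TA+A^TW}{\sqrt d}.$$

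Since $\mathbb E\|W\|^2\le Cm$, we have $\mathbb E\|R'\|_F\le C\sqrt{m\Xi/d}$. Hence $\sum c_{ij}\mathbb E|R'_{ij}|=o(n+\Xi)$.

Next, $\mathbb ER_{ij}=0$, so $R$ does not contribute to the linear terms. For the strong pairs, the inequality $1-T_{ii}\le|Z_i|^2/d$ gives

$$\mathbb E|R_{ij}|\le3\sqrt{m/d}+2\,\mathbb E|A_i|^2/d.$$

Using (13) and $\sum_{j\le m}c_{ij}\le C\sqrt{nm}$, we get $\sum_{\mathcal E}c_{ij}\mathbb E|R_{ij}|\le C\eta^{1/3}(n+\Xi)$.

Finally, the entries of $T-W/\sqrt d$ are bounded in absolute value by those of $U$. As $k$ is fixed,

$$|Tu_{\mathcal M}+D\bar Tu_{\mathcal L}|\le|U\hat u|+\frac{C\|W\|}{\sqrt d},\qquad|\bar Tu_{\mathcal L}|\le|Uu_{\mathcal L}|+\frac{C\|W\|}{\sqrt d},$$

and $d\,\mathbb E\|U\|^2\le2(d+\Xi)$. Since $f$ is nondecreasing and Lipschitz, $\mathbb E\Psi(Z)$ is at most $o(n+\Xi)$ plus the expectation of

$$\sum_{\mathcal E}c_{ij}f(W_{ij}+P_{ij}+\nu_{ij})+\sum_{\text{weak, in }\mathcal M}w_{ij}(P_{ij}+\nu_{ij})+\frac d2\big(\kappa_1|U\hat u|^2+\kappa_2|Uu_{\mathcal L}|^2\big). \tag{20}$$

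*Step 2: the strong pairs.* Fix $(i,j)\in\mathcal E$ and drop the indices. Let $\mathbb E'$ be the conditional expectation at the start of its interval. Set $\alpha=\mathbb E'P$, $\lambda=\max(\alpha-w,0)$ and $\beta=w+\lambda$. Apply (T4) conditionally, with drift $|\dot A|$, and then (2), which is allowed because $\nu\ge0$:

$$\mathbb E'\big[cf(W+P+\nu)-\Xi_{ij}/2\big]\le\frac{c^2}2+w(\lambda+\nu)+\frac{\lambda^2}2-\lambda\alpha=\frac{b^2c^2}2+w(\beta+\nu)-\frac{\beta^2}2. \tag{21}$$

For all other entries set $\beta_{ij}=P_{ij}$, so that $\Xi_{ij}\ge\beta_{ij}^2$. Let $V=\mathrm{Id}+\beta/\sqrt d$. This matrix is nonnegative and upper triangular with unit diagonal, and $\mathbb E\|\beta\|_F^2\le\Xi+Cn$.

*Step 3: replacing $P$ by $\beta$.* Let $e_i=\sum_{j:(i,j)\in\mathcal E}u_j(P_{ij}-\alpha_{ij})$. The summands are martingale differences and $u_j\le\eta$, so $\mathbb E|e|^2\le\eta^2\Xi$. As $\alpha_{ij}\le\beta_{ij}$, we have coordinatewise

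$$0\le Pu_{\mathcal M}\le\beta u_{\mathcal M}+e,\qquad 0\le U\hat u\le V\hat u+e/\sqrt d,\qquad Uu_{\mathcal L}=Vu_{\mathcal L}.$$

Moreover, summing over the pairs in $\mathcal M$,

$$\sum w_{ij}\beta_{ij}=t\sqrt d\,\langle u_{\mathcal M},\beta u_{\mathcal M}\rangle,\qquad\sum w_{ij}\nu_{ij}\le\frac t2|Pu_{\mathcal M}|^2.$$

Together with (20) and (21), these relations give

$$\mathbb E\Psi(Z)-\frac\Xi2\le\frac{b^2}2\sum_{\mathcal E}c_{ij}^2+\frac d2\,\mathbb E\mathcal Q+o(n+\Xi),$$

where

$$\mathcal Q=t(|Vu_{\mathcal M}|^2-p)+\kappa_1|V\hat u|^2+\kappa_2|Vu_{\mathcal L}|^2-\|V-\mathrm{Id}\|_F^2.$$

*Step 4: a deterministic bound.* By Lemma 1-(2), $\kappa_2\le t$. By nonnegativity, $|Vu_{\mathcal L}|^2\ge\ell$ and $|Vu_{\mathcal L}|^2+|Vu_{\mathcal M}|^2\le|V\hat u|^2$. With $t'=t+\kappa_1=t/(1-\sigma)$, it follows that

$$\mathcal Q\le\kappa_2\ell-t(\ell+p)+t'|V\hat u|^2-\|V-\mathrm{Id}\|_F^2.$$

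The matrix $\Sigma=V(\mathrm{Id}-t'\hat u\hat u^T)V^T$ is positive definite, with determinant $1-t'(\ell+p)>0$. The last two terms above equal $m-\operatorname{Tr}\Sigma$, which is at most $-\log\det\Sigma$. This proves (19).

*Step 5: absorbing the error.* Let $\theta'=\theta/(1-\tau)<\theta_*$. The sets $\mathcal E$ and $\mathcal M$ do not depend on $\theta$, and $\kappa_1/\theta$, $\kappa_2/\theta$ are nondecreasing in $\theta$. Hence $\Psi_\theta\le(1-\tau)\Psi_{\theta'}$. Apply (19) at $\theta'$ to the drift that is optimal at $\theta$:

$$\log\mathbb Ee^{\Psi_\theta}\le(1-\tau)\mathcal G(\theta')-\frac{\tau\Xi}2+o(n+\Xi)\le\mathcal G(\theta)+C\tau n+o(n).$$

Letting $\tau\to0$ gives the bound announced in (18). This proves (14), and hence (12). ∎

## Appendix D. Proof of Lemma 3-(2): The Annealed Lower Bound

We keep the notation $c_{ij}$, $t$ and $H_u$. The unit vectors with $\max_i|u_i|\le n^{-1/3}$ have measure tending to one. All estimates below are uniform over them. With $s=\sum_iu_ix_i$, as in (16),

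$$e^{H_u}=e^{-td/2}\,\mathbb E_h\exp\Big(\sum_{i<j}c_{ij}\psi(g_{ij})+\sqrt{td}\,\langle h,s\rangle\Big). \tag{22}$$

Let $y=(1-\theta/\theta_*)^{-1}$, and fix $h$ with $y\le|h|^2/d\le y+1$. Define

$$Y_j=\mathbf 1_{\Omega_B^{j-1}}\sum_{i<j}c_{ij}\psi(g_{ij})+\sqrt{td}\,u_j\langle h,x_j\rangle.$$

Apply Lemma 4 with $A=2\theta\sqrt n\,|u_j|$ and $\delta=Cn^{-1/6}$. For $r=1,2$, uniformly in $x_1,\dots,x_{j-1}$,

$$\log\mathbb E_{x_j}e^{rY_j}=\frac{r^2}2\Big(b^2\mathbf 1_{\Omega_B^{j-1}}\sum_{i<j}c_{ij}^2+tu_j^2|h|^2\Big)+o(nu_j^2). \tag{23}$$

Let $\Pi=\prod_j\big(e^{Y_j}/\mathbb E_{x_j}e^{Y_j}\big)$. Then $\mathbb E\Pi=1$. By (23), $\mathbb E\Pi^2\le e^{C_0n}$ for large $n$, with $C_0$ independent of $B$. For $B$ large, Lemma 2-(1) and the Cauchy–Schwarz inequality give $\mathbb E[\Pi\mathbf 1_{\Omega_B}]\ge1/2$.

On $\Omega_B$, the sum $\sum_jY_j$ is the exponent in (22). By (23) with $r=1$,

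$$\mathbb E\big[e^{\sum_jY_j}\mathbf 1_{\Omega_B}\big]\ge\exp\Big(\frac{b^2\theta^2n}4+\frac{tyd}2-o(n)\Big).$$

The constraint on $h$ has probability $\exp(-\frac d2(y-1-\log y)+o(n))$. Inserting both estimates in (22) gives

$$\log\mathbb E[e^{H_u}\mathbf 1_{\Omega_B}]\ge\frac{b^2\theta^2n}4+\frac d2\big(-t+ty-y+1+\log y\big)-o(n)=nF(\theta)-o(n).$$

Integrating over $u$ completes the proof. ∎
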